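\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\model}{\Sigma^{[r]}\mathord{\wedge}^{[d]}\Sigma^{[s]}\Pi^{[\delta]}}

\title{A Short Proof of Identity Testing and Reconstruction\\
for Sums of High Powers of Sparse Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

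\begin{document}
\maketitle

\begin{abstract}
Shpilka and Tal proved that a sum of $r$ $d$-th powers of $s$-sparse
polynomials of degree $\delta$ can be reconstructed in deterministic
polynomial time when $d\ge(r+1)^4\delta$, and that such sums have
polynomial-size hitting sets when $d=\Omega(r^2)$. We give short,
self-contained proofs of both theorems, with better parameters:
$d\ge(r+1)^3\delta$ suffices for reconstruction, and the hitting set has at
most $4s^2d\delta+1$ points.

The reconstruction algorithm restricts the input to one line, the tangent to
an explicit curve at a symbolic point. It then solves three linear systems to
obtain a matrix whose eigenvalues are the logarithmic derivatives of the inner
polynomials. This replaces the pruned search over irreducible factors, the
alignment of many restrictions, and the robust interpolating sets of the
earlier proofs. Beyond standard algebra, the only result used without proof is
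that roots of univariate polynomials can be found efficiently.
\end{abstract}

\section{Introduction}

Suppose that a polynomial is computed by a small arithmetic circuit of a known
shape, and that we can only evaluate it. \emph{Polynomial identity testing}
(PIT) is the task of telling whether the polynomial is zero. Solving it
deterministically amounts to building a \emph{hitting set}, a set of points on
which no nonzero polynomial of the class vanishes identically.
\emph{Reconstruction} is the harder task of finding a circuit for the
polynomial.

This paper concerns $\model$ circuits, that is, expressions
\begin{equation}\label{eq:model}
  f(\vx)=\sum_{i=1}^{m}\alpha_i f_i(\vx)^d,\qquad m\le r,
\end{equation}
where $\alpha_i\in\F$ and each $f_i\in\F[x_1,\dots,x_n]$ has degree at most
$\delta$ and at most $s$ monomials. Shpilka and Tal~\cite{ST26} solved both
problems for this model when $d$ is large and the characteristic $p$ of $\F$
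is zero or at least $rd\delta(s^2n+\delta)$. For $(r-1)^2\le d+1$ they gave a
hitting set of size $O(r^4s^4n^2d\delta^3)$, and for $d\ge(r+1)^4\delta$ they
gave a deterministic polynomial-time reconstruction algorithm. Our aim is a
simpler proof of these results, and above all of the second.

\subsection{Our Results}

Throughout, $n,r,s,d,\delta$ are positive integers.

\begin{theorem}\label{thm:pit}
Suppose that $(r-1)^2\le d+1$, and that $p=0$ or $p>\max\{n,4s^2d\delta\}$.
Then the points
\[
  \bigl((a+1)^{4s^2},\dots,(a+n)^{4s^2}\bigr),\qquad a=0,1,\dots,4s^2d\delta,
\]
form a hitting set for $\model$ circuits over $\F$.
\end{theorem}

\begin{theorem}\label{thm:rec}
Suppose that $d\ge(r+1)^3\delta$, and that $p=0$ or $p\ge\max\{n,2sd\delta\}$.
From $(2sd\delta)^3$ non-adaptive evaluations of a $\model$ circuit over $\F$,
one can deterministically compute a $\model$ circuit for the same polynomial.
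The running time is
\begin{enumerate}
\item $\poly(n,s,d,B)$ if $p=0$ and the circuit has bit complexity
$B$;\footnote{Bit complexity in characteristic zero refers to $\F=\Q$, the
case covered by the factoring algorithm used in~\cite{ST26}. Our algorithm is
correct over every field of the stated characteristic, and needs only
arithmetic and univariate root finding.}
\item $\poly(n,s,d,p,\log q)$ if $|\F|=q$.
\end{enumerate}
\end{theorem}

Since $s^2n+\delta\ge\max\{n,2s\}$, the hypotheses of~\cite{ST26} imply those
of Theorem~\ref{thm:rec}. They also imply those of Theorem~\ref{thm:pit} when
$r,n\ge2$. Remark~\ref{rem:small} covers the cases $r=1$ and $n=1$.

\subsection{Prior Work and Related Models}

\subsubsection{Polynomial Identity Testing}

With no assumption on $d$, Forbes~\cite{For15} obtained hitting sets of size
$(nd)^{O(\delta\log r)}$. For $\delta=1$ and $p=0$, polynomial size was
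recently reached by a Wronskian argument~\cite{BLMSSS26}. The construction
of~\cite{ST26} combines the Klivans--Spielman generator~\cite{KS01} with the
many-term ABC theorem of Vaserstein and Wheland~\cite{VW03}. Kaplan, Shpilka
and Tal~\cite{KST26} replace the generator by a curve through an interpolating
set, which also handles other classes of inner polynomials. We borrow that
curve for our reconstruction algorithm.

Our hitting set follows the plan of these two papers. In place of the ABC
theorem we prove directly the one consequence that is needed
(Lemma~\ref{lem:indep}). The method of that proof is classical; see Newman and
Slater~\cite{NS79} and Brownawell and Masser~\cite{BM86}. Koiran, Portier and
Tavenas~\cite{KPT15} used Wronskians for identity testing of sums of products
of powers.

\subsubsection{Reconstruction}

Randomized algorithms for non-degenerate instances of~\eqref{eq:model} appear
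in~\cite{GKS20,BHKX22}. In the worst case, the closest works are~\cite{ST26}
and its extension~\cite{KST26}. Both assume $d\ge(r+1)^4\delta$ in our
setting, and both have the following three parts.
\begin{enumerate}
\item[(a)] In one variable, they compute a differential operator that
annihilates the input, prove that it is unique after normalization, and obtain
the span of the summands as its kernel.
\item[(b)] They factor the leading coefficient of this operator, and locate
the summands by a pruned depth-first search through products of its
irreducible factors.
\item[(c)] They run the univariate algorithm on many lines and match the
answers at an anchor point. Some lines fail, so they also construct
interpolating sets that tolerate erasures.
\end{enumerate}
We keep the idea of~(a), though we need neither normalization nor uniqueness.
That idea goes back to the algorithms of Garc\'ia-Marco, Koiran and
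Pecatte~\cite{GKP17} for sums of affine powers, and to the lower bounds
of~\cite{KKPS15}. Our contribution is to replace~(b) by
Claim~\ref{cla:matrix} and~(c) by Claim~\ref{cla:tangent}. Splitting a direct
sum by an eigenvalue computation is a familiar device, found in Jennrich's
tensor decomposition algorithm~\cite{Har70}, in Singer's eigenring method for
differential operators~\cite{Sin96}, and in~\cite{GKS20}. Our last step is the
sparse interpolation algorithm of Ben-Or and Tiwari~\cite{BT88}.

\subsection{Proof Overview}

The proofs rest on one principle: high powers of pairwise independent
polynomials satisfy no linear relation whose coefficients have low degree.
Applying it twice, to the monomials and then to the $f_i$, gives the hitting
set.

\paragraph{The univariate case.}
Let $F=\sum_i\alpha_iF_i(t)^d$. By the principle, a differential equation of
low order and degree that holds for $F$ holds for each summand. This lets us
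compute a basis $\vh$ of the span of the $F_i^d$. Now $\vh$ satisfies a
first-order system $\vh'=d\,M\vh$, where $M$ is a matrix of rational functions
of low degree. By the principle again, there is only one such $M$, so linear
algebra finds it. In the basis $(F_i^d)_i$ this matrix is visibly
$\diag(F_i'/F_i)$. Hence its eigenvalues are the $F_i'/F_i$.

\paragraph{The multivariate case.}
It suffices to learn each $f_i$ on a curve $\beta(z)$ that passes through an
interpolating set. We cannot run the univariate algorithm on $f(\beta(z))$,
because the inner degrees would be too large compared with $d$. Instead we
restrict $f$ to the tangent line $\beta(z)+t\beta'(z)$ and put $z$ in the
ground field. The inner degrees in $t$ remain at most $\delta$. At $t=0$ the
eigenvalues become the logarithmic derivatives of the polynomials
$f_i(\beta(z))$, so one run reveals every $f_i$ along the whole curve. The
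price is that the linear algebra takes place over a field of rational
functions. We make no attempt to optimize the polynomial running time.

\subsection{Organization}

Section~\ref{sec:prelim} proves the independence principle, and
Section~\ref{sec:pit} deduces Theorem~\ref{thm:pit}. Sections~\ref{sec:uni}
and~\ref{sec:multi} prove Theorem~\ref{thm:rec}. Two textbook facts are proved
in Appendix~\ref{app:facts}.

\section{Preliminaries}\label{sec:prelim}

From now on, a lower bound on $p$ counts as satisfied when $p=0$. We write
$\K$ for an extension field of $\F$, and $\nabla$ for differentiation with
respect to $t$. Polynomials are \emph{non-associate} if they are nonzero and
none is a scalar multiple of another. By merging and deleting terms, we may
always assume in~\eqref{eq:model} that the $f_i$ are non-associate and the
$\alpha_i$ are nonzero.

For an exponent vector $\ve=(e_1,\dots,e_n)$, put
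\[
  w_\ve(t)=\prod_{j=1}^n(t+j)^{e_j}.
\]
If $p\ge n$, then $e_j$ is the multiplicity of $-j$ as a root of $w_\ve$. In
particular, the $w_\ve$ are then non-associate.

\subsection{The Wronskian and Independence of Powers}

The \emph{Wronskian} of $h_1,\dots,h_m\in\K[t]$ is
$W(h_1,\dots,h_m)=\det(\nabla^{k-1}h_j)_{1\le k,j\le m}$.

\begin{fact}\label{fact:wronskian}
Polynomials in $\K[t]$ of degree less than $p$ are linearly independent over
$\K$ exactly when their Wronskian is nonzero.
\end{fact}

\begin{lemma}\label{lem:indep}
Let $P_i\in\K[t]$ be at most $r$ non-associate polynomials of degree at most
$\delta$, and let $c_i\in\K[t]$ have degree at most $\eta$, where $\eta\ge0$.
Suppose that
\[
  e\ge\max\{1,\,r(r+\eta-2)\}\qquad\text{and}\qquad p>e\delta+\eta .
\]
If $\sum_ic_iP_i^e=0$, then every $c_i$ is zero.
\end{lemma}

\begin{proof}
Take a nontrivial relation with the fewest nonzero terms, say
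$h_1+\dots+h_m=0$ with $h_i=c_iP_i^e$ and $2\le m\le r$. Dividing by a common
factor, we may assume that $\gcd(P_1,\dots,P_m)=1$. Let $P_1$ have the largest
degree, $\Delta$. Then $\Delta\ge1$, as the $P_i$ are non-associate.

By minimality, any $m-1$ of the $h_i$ are linearly independent, so their
Wronskian $W$ is nonzero. Since the $h_i$ sum to zero, $W$ is the same up to
sign whichever term we omit. The column of $h_i$ is divisible by
$P_i^{e-m+2}$. Given an irreducible polynomial, we are free to omit a term
$h_j$ for which it does not divide $P_j$. Hence the full product
$\prod_{i=1}^mP_i^{e-m+2}$ divides $W$. Omitting $h_1$ to bound $\deg W$, we
get
\[
  (e-m+2)\sum_{i=1}^m\deg P_i\;\le\;\deg W\;\le\;
  (m-1)\eta+e\sum_{i=2}^m\deg P_i-\binom{m-1}{2}.
\]
Therefore $e\Delta\le m(m-2)\Delta+(m-1)\eta-\binom{m-1}{2}$. For $m\ge3$ this
gives $e<m(m-2)+(m-1)\eta$. For $m=2$ it gives $1\le e\le\eta$, so $e<2\eta$.
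In both cases $e<r(r+\eta-2)$, a contradiction.
\end{proof}

\subsection{Computing with Rational Functions}\label{sec:compute}

We compute over $\F(y,z)$, storing numerators and denominators as dense
polynomials. Over a finite field, ``polynomial time'' allows a factor
$\poly(p)$. Determinants and linear systems take polynomial time: clear the
denominators and use fraction-free Gaussian elimination, whose intermediate
entries are minors of the input.

The roots in $\F$ of a univariate polynomial can be found in deterministic
polynomial time when $\F=\Q$~\cite{LLL82} and when $\F$ is
finite~\cite[Section~9]{GS92}. Newton iteration extends this as follows.

\begin{fact}\label{fact:roots}
Given $\chi(\lambda)=\prod_{i=1}^m(\lambda-\mu_i)$, where the
$\mu_i\in\F(y,z)$ are distinct, one can compute the $\mu_i$ in deterministic
polynomial time.
\end{fact}

\section{\texorpdfstring{A Hitting Set for $\model$ Circuits}{A Hitting Set}}
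\label{sec:pit}

\begin{proof}[Proof of Theorem~\ref{thm:pit}]
Let $N=4s^2$ and $\gamma(t)=((t+1)^N,\dots,(t+n)^N)$. Substituting $\gamma$
sends the monomial $\vx^\ve$ to $w_\ve^N$. By Lemma~\ref{lem:indep} with $2s$
terms, $e=N$ and $\eta=0$, no nonzero $2s$-sparse polynomial of degree at most
$\delta$ vanishes on $\gamma$.

Let $f\ne0$ be as in~\eqref{eq:model}. The previous paragraph applies to each
$f_i$, and to each $f_i-cf_j$ with $i\ne j$ and $c\in\F$. So the polynomials
$f_i(\gamma)$ are non-associate, and they have degree at most $N\delta$. As
$d\ge r(r-2)$ and $p>Nd\delta$, a second application of Lemma~\ref{lem:indep}
gives $f(\gamma)\ne0$. This polynomial has degree at most $Nd\delta$, so one
of $0,1,\dots,Nd\delta$ is not a root.
\end{proof}

\begin{remark}\label{rem:small}
If $r=1$ or $n=1$, the proof works with $N=s^2$, and so needs only
$p>\max\{n,s^2d\delta\}$, which the hypothesis of~\cite{ST26} implies. Indeed,
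for $r=1$ the first paragraph is needed only for $s$-sparse polynomials, and
for $n=1$ no nonzero polynomial vanishes on $\gamma$. In all cases, letting
$t$ range over $\lceil Nd\delta/\epsilon\rceil$ elements of $\F$ or of an
extension makes $f(\gamma(t))$ nonzero for at least a $1-\epsilon$ fraction of
them.
\end{remark}

\section{Reconstruction of Univariate Sums of Powers}\label{sec:uni}

In this section $d\ge(r+1)^3\delta$ and $p\ge2d\delta$. We are given the
coefficients of
\[
  F=\sum_{i=1}^m\alpha_iF_i^d\in\K[t],\qquad 1\le m\le r,
\]
where the $\alpha_i\in\K$ are nonzero and the $F_i$ are non-associate of
degree at most $\delta$. We compute a matrix with eigenvalues
$\nabla F_i/F_i$. By the product rule,
\begin{equation}\label{eq:der}
  \nabla^k(F_i^d)=F_i^{d-\ell}\cdot
  (\text{a polynomial of degree at most }\ell\delta)
  \qquad\text{for }0\le k\le\ell\le d .
\end{equation}
Call an operator $L=\sum_{k=0}^rQ_k\nabla^k$ \emph{small} if every
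$Q_k\in\K[t]$ has degree at most $r^2\delta$.

\begin{claim}\label{cla:termwise}
If $L_1,\dots,L_m$ are small and $\sum_iL_i(F_i^d)=0$, then $L_i(F_i^d)=0$ for
every $i$. In particular, the $F_i^d$ are linearly independent over $\K$.
\end{claim}

\begin{proof}
By~\eqref{eq:der}, $L_i(F_i^d)=c_iF_i^{d-r}$ with
$\deg c_i\le\eta=(r^2+r)\delta$. Lemma~\ref{lem:indep} applies with $e=d-r$,
because $r+r(r+\eta-2)\le(r^3+2r^2)\delta<d$ and
$e\delta+\eta=(d+r^2)\delta<2d\delta$.
\end{proof}

\subsection{The Span of the Summands}

Let $V$ be the $\K$-span of $F_1^d,\dots,F_m^d$.

\begin{claim}\label{cla:span}
A polynomial $h\in\K[t]$ of degree at most $d\delta$ lies in $V$ if and only
if $L(h)=0$ for every small $L$ with $L(F)=0$.
\end{claim}

\begin{proof}
If $L$ is small and $L(F)=0$, then Claim~\ref{cla:termwise} with
$L_i=\alpha_iL$ shows that $L$ vanishes on $V$. For the converse, consider the
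operator
\[
  L_0(h)=W(F_1^d,\dots,F_m^d,h)\Big/\prod_{i=1}^mF_i^{d-m}.
\]
By~\eqref{eq:der}, its coefficients are $m\times m$ determinants whose entries
have degree at most $m\delta$, so it is small. By Fact~\ref{fact:wronskian},
it annihilates a polynomial of degree at most $d\delta$ exactly when that
polynomial lies in $V$. So $L_0(F)=0$, and $L_0(h)\ne0$ if $h\notin V$.
\end{proof}

Thus two linear systems give a basis of $V$. The first gives a basis of the
small operators that annihilate $F$, and the second gives their common kernel
in degree at most $d\delta$. This also reveals $m=\dim V$.

\subsection{Recovering the Summands from Eigenvalues}

Write any basis of $V$ as a column vector $\vh$, and consider the equation
\begin{equation}\label{eq:system}
  Q\,\nabla\vh=d\,A\,\vh .
\end{equation}
The unknowns are a polynomial $Q$ and an $m\times m$ matrix $A$ of
polynomials, all of degree at most $r\delta$. This is a homogeneous linear
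system over $\K$ in their coefficients.

\begin{claim}\label{cla:matrix}
The system~\eqref{eq:system} has a solution with $Q\ne0$. For every such
solution,
\[
  A/Q=C\,\diag\Bigl(\frac{\nabla F_1}{F_1},\dots,\frac{\nabla F_m}{F_m}\Bigr)
  \,C^{-1},
\]
where $C\in\mathrm{GL}_m(\K)$ is defined by
$\vh=C\,(F_1^d,\dots,F_m^d)^{\mathsf T}$.
\end{claim}

\begin{proof}
Put $D=C^{-1}AC$. As $C$ does not involve $t$, this change of unknowns
preserves the degree bound and turns~\eqref{eq:system} into
\[
  Q\,\nabla(F_i^d)=d\sum_{j=1}^mD_{ij}F_j^d\qquad(1\le i\le m).
\]
By Claim~\ref{cla:termwise}, and since $d\ne0$ in $\K$, these equations hold
if and only if $D_{ij}=0$ for $j\ne i$ and $D_{ii}=Q\,\nabla F_i/F_i$. This
proves the formula, and it shows that $Q=F_1\cdots F_m$ gives a solution.
\end{proof}

\section{\texorpdfstring{Reconstruction of $\model$ Circuits}
{Reconstruction of Depth-4 Powering Circuits}}\label{sec:multi}

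We now assume the hypotheses of Theorem~\ref{thm:rec}, and let $f$ be as
in~\eqref{eq:model}.

\subsection{Sparse Interpolation}

Let $y$ be an indeterminate, and define the points
\[
  \va_k=\bigl((y+1)^k,\dots,(y+n)^k\bigr),\qquad 0\le k<2s .
\]
The next lemma is the method of Ben-Or and Tiwari~\cite{BT88}. We use the
polynomials $y+j$ where they use prime numbers, so that it also works in
positive characteristic.

\begin{lemma}\label{lem:sparse}
Let $g\in\F(y)[\vx]$ be nonzero and of degree at most $\delta$. If $g$ is
$2s$-sparse, then some $g(\va_k)$ is nonzero. If $g$ is $s$-sparse, then it
can be computed from the values $g(\va_k)$ in polynomial time.
\end{lemma}

\begin{proof}
Write $g=\sum_{\ve\in S}c_\ve\vx^\ve$ with every $c_\ve\ne0$. Then
$g(\va_k)=\sum_{\ve\in S}c_\ve w_\ve^k$, where the $w_\ve=w_\ve(y)$ are
distinct. The first assertion follows since Vandermonde matrices are
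invertible. Now let $|S|\le s$. For
$\chi(\lambda)=\sum_{j=0}^s\chi_j\lambda^j$ over $\F(y)$ we have
\[
  \sum_{j=0}^s\chi_j\,g(\va_{j+k})=\sum_{\ve\in S}c_\ve\,\chi(w_\ve)\,w_\ve^k
  \qquad(0\le k<s).
\]
For the same reason, these $s$ sums all vanish exactly when $\chi(w_\ve)=0$
for every $\ve\in S$. Equating the left-hand sides to zero thus gives a linear
system whose monic solution of least degree is
$\prod_{\ve\in S}(\lambda-w_\ve)$. Fact~\ref{fact:roots} yields the $w_\ve$,
and hence $S$. A Vandermonde system then yields the $c_\ve$.
\end{proof}

\subsection{Restriction to a Tangent Line}

Lagrange interpolation in $z$ gives a curve $\beta\in\F[y,z]^n$, of degree
less than $2s$ in each variable, with $\beta|_{z=k}=\va_k$ for $0\le k<2s$. A
prime will denote differentiation with respect to $z$. Let $\K=\F(y,z)$ and
\[
  g_i=f_i(\beta),\qquad F_i(t)=f_i(\beta+t\beta'),\qquad
  F(t)=f(\beta+t\beta')=\sum_{i=1}^m\alpha_iF_i(t)^d .
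\]
Each $F_i\in\K[t]$ has degree at most $\delta$. By the chain rule,
\begin{equation}\label{eq:chain}
  F_i(0)=g_i\qquad\text{and}\qquad(\nabla F_i)(0)=g_i' .
\end{equation}

\begin{claim}\label{cla:tangent}
Every $g_i$ is nonzero. Moreover, with $u_i=g_i'/g_i$:
\begin{enumerate}
\item the solutions $G\in\F(y)[z]$ of $G'=u_iG$ with $\deg_zG<2s\delta$ are
the $\F(y)$-multiples of $g_i$;
\item the $u_i$ are distinct, and the $F_i$ are non-associate over $\K$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $g_i|_{z=k}=f_i(\va_k)$. Apply Lemma~\ref{lem:sparse} to $f_i$, and to
$f_i-cf_j$ for $i\ne j$ and $c\in\F(y)$. It shows that the $g_i$ are nonzero
and non-associate over $\F(y)$. The equation $G'=u_iG$ says that the Wronskian
of $g_i$ and $G$ with respect to $z$ vanishes. Both have degree less than
$2s\delta$, so Fact~\ref{fact:wronskian} gives the first item. Taking $G=g_j$
shows that $u_j\ne u_i$ for $j\ne i$. Finally, by~\eqref{eq:chain}, associate
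$F_i$ and $F_j$ would have $u_i=u_j$.
\end{proof}

\subsection{The Reconstruction Algorithm}

\begin{algorithm}[H]
\caption{Reconstruction of a $\model$ circuit}\label{alg:main}
\begin{algorithmic}[1]
\Require Black-box access to $f$, and the parameters $n,r,s,d,\delta$.
\State\label{st:interp} Interpolate $F=f(\beta+t\beta')\in\F[y,z,t]$ from the
grid $\{0,\dots,2sd\delta-1\}^3$. If $F=0$, return the empty sum.
\State\label{st:span} Regarding $F$ as an element of $\K[t]$, compute a basis
$\vh$ of $V$ by Claim~\ref{cla:span}.
\State\label{st:eig} Solve~\eqref{eq:system} with $Q\ne0$, and compute the
eigenvalues $u_1,\dots,u_m$ of $(A/Q)|_{t=0}$.
\State\label{st:ode} For each $i$, find a nonzero $G_i\in\F(y)[z]$ with
$G_i'=u_iG_i$ and $\deg_zG_i<2s\delta$.
\State\label{st:sparse} For each $i$, find the $s$-sparse polynomial with
value $G_i|_{z=k}$ at each $\va_k$. Divide it by one of its nonzero
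coefficients, and call the result $\hat f_i$.
\State\label{st:coef} Solve $F=\sum_i\hat\alpha_i\hat f_i(\beta+t\beta')^d$
for $\hat\alpha_i\in\F$, and return $\sum_i\hat\alpha_i\hat f_i^{\,d}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The polynomial $F$ has degree less than $2sd\delta$ in each variable, and
$p\ge2sd\delta$, so Step~\ref{st:interp} finds it. If $m=0$ we are done.
Otherwise, Claim~\ref{cla:tangent} shows that Section~\ref{sec:uni} applies to
$F$ over $\K$. In particular $F\ne0$, and Step~\ref{st:span} is correct.

By Claim~\ref{cla:matrix} and~\eqref{eq:chain}, the matrix $A/Q$ has no pole
at $t=0$, and its value there is $C\diag(g_i'/g_i)\,C^{-1}$. We obtain this
value by cancelling the largest power of $t$ that divides $Q$ and setting
$t=0$. Its eigenvalues $g_i'/g_i$ are distinct by Claim~\ref{cla:tangent}, so
Fact~\ref{fact:roots} recovers them from the characteristic polynomial. Number
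the $f_i$ in the order in which they are found.

By Claim~\ref{cla:tangent}, Step~\ref{st:ode} gives $G_i=c_ig_i$ for some
nonzero $c_i\in\F(y)$. Its values at $z=0,\dots,2s-1$ are the values of
$c_if_i$ at the points $\va_k$. So Lemma~\ref{lem:sparse} recovers $c_if_i$ in
Step~\ref{st:sparse}, and $\hat f_i=f_i/b_i$ for a coefficient $b_i\in\F$ of
$f_i$. The $F_i^d$ are linearly independent, so the only solution in
Step~\ref{st:coef} is $\hat\alpha_i=\alpha_ib_i^d$. Hence
$\hat\alpha_i\hat f_i^{\,d}=\alpha_if_i^d$ for every $i$.

For the running time, note that $r,\delta\le d$. The query points and their
answers therefore have size $\poly(n,s,d,B)$ over $\Q$, and
$\poly(n,s,d,\log q)$ over a field of size $q$. The computation has a fixed
number of rounds. Each round makes polynomially many independent calls to the
routines of Section~\ref{sec:compute}, or to interpolation and arithmetic for
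polynomials in a fixed number of variables. So the total time is polynomial.
\end{proof}

\begin{remark}
Sparsity was used only through Lemma~\ref{lem:sparse}. Consider any class of
polynomials of degree at most $\delta$ that is closed under scalar multiples,
and whose members can be recovered efficiently from their values at $N$ known
points of $\F^n$. Passing $\beta$ through these points, the same proof
reconstructs sums of $r$ $d$-th powers from the class whenever
$d\ge(r+1)^3\delta$ and $p\ge2Nd\delta$. This is the setting of the
total-degree lifting theorem of~\cite{KST26}. We do not address their
individual-degree theorem.
\end{remark}

\begin{thebibliography}{BLMSSS26}
\small

\bibitem[BD10]{BD10}
A.~Bostan and P.~Dumas. Wronskians and linear independence.
\emph{Amer. Math. Monthly} 117(8):722--727, 2010.

\bibitem[BHKX22]{BHKX22}
M.~Bafna, J.-T.~Hsieh, P.~K.~Kothari and J.~Xu. Polynomial-time power-sum
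decomposition of polynomials. In \emph{FOCS}, 956--967, 2022.

\bibitem[BLMSSS26]{BLMSSS26}
S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri and
A.~K.~Sinhababu. Hitting sets from derivations: Waring rank and noncommutative
ABPs. arXiv:2609.34436, 2026.

\bibitem[BM86]{BM86}
W.~D.~Brownawell and D.~W.~Masser. Vanishing sums in function fields.
\emph{Math. Proc. Cambridge Philos. Soc.} 100:427--434, 1986.

\bibitem[BT88]{BT88}
M.~Ben-Or and P.~Tiwari. A deterministic algorithm for sparse multivariate
polynomial interpolation. In \emph{STOC}, 301--309, 1988.

\bibitem[For15]{For15}
M.~A.~Forbes. Deterministic divisibility testing via shifted partial
derivatives. In \emph{FOCS}, 451--465, 2015.

\bibitem[GKP17]{GKP17}
I.~Garc\'ia-Marco, P.~Koiran and T.~Pecatte. Reconstruction algorithms for
sums of affine powers. In \emph{ISSAC}, 2017. arXiv:1607.05420.

\bibitem[GKS20]{GKS20}
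A.~Garg, N.~Kayal and C.~Saha. Learning sums of powers of low-degree
polynomials in the non-degenerate case. In \emph{FOCS}, 889--899, 2020.

\bibitem[GS92]{GS92}
J.~von zur Gathen and V.~Shoup. Computing Frobenius maps and factoring
polynomials. \emph{Comput. Complexity} 2(3):187--224, 1992.

\bibitem[Har70]{Har70}
R.~A.~Harshman. Foundations of the PARAFAC procedure.
\emph{UCLA Working Papers in Phonetics} 16:1--84, 1970.

\bibitem[KKPS15]{KKPS15}
N.~Kayal, P.~Koiran, T.~Pecatte and C.~Saha. Lower bounds for sums of powers
of low degree univariates. In \emph{ICALP}, 2015.

\bibitem[KPT15]{KPT15}
P.~Koiran, N.~Portier and S.~Tavenas. A Wronskian approach to the real
$\tau$-conjecture. \emph{J. Symbolic Comput.} 68, 2015. arXiv:1205.1015.

\bibitem[KS01]{KS01}
A.~R.~Klivans and D.~Spielman. Randomness efficient identity testing of
multivariate polynomials. In \emph{STOC}, 216--223, 2001.

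\bibitem[KST26]{KST26}
N.~Kaplan, A.~Shpilka and Y.~Tal. PIT and reconstruction for sums of powers.
arXiv:2611.07106, 2026.

\bibitem[LLL82]{LLL82}
A.~K.~Lenstra, H.~W.~Lenstra, Jr.\ and L.~Lov\'asz. Factoring polynomials with
rational coefficients. \emph{Math. Ann.} 261:515--534, 1982.

\bibitem[NS79]{NS79}
D.~J.~Newman and M.~Slater. Waring's problem for the ring of polynomials.
\emph{J. Number Theory} 11:477--487, 1979.

\bibitem[Sin96]{Sin96}
M.~F.~Singer. Testing reducibility of linear differential operators: a group
theoretic perspective. \emph{Appl. Algebra Engrg. Comm. Comput.} 7:77--104,
1996.

\bibitem[ST26]{ST26}
A.~Shpilka and Y.~Tal. Polynomial identity testing and reconstruction for
depth-4 powering circuits of high degree. arXiv:2602.20832, 2026.

\bibitem[VW03]{VW03}
L.~N.~Vaserstein and E.~R.~Wheland. Vanishing polynomial sums.
\emph{Comm. Algebra} 31(2):751--772, 2003.

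\end{thebibliography}

\appendix
\section{Two Standard Facts}\label{app:facts}

\begin{proof}[Proof of Fact~\ref{fact:wronskian}]
We follow the usual argument; see~\cite{BD10}. Dependent polynomials give
dependent columns. If $h_1,\dots,h_m$ are independent, a change of basis makes
them monic with distinct degrees $e_1,\dots,e_m$, and multiplies their
Wronskian by a nonzero constant. The coefficient of $t^{\sum_je_j-\binom m2}$
in the Wronskian is then
\[
  \det\bigl(e_j(e_j-1)\cdots(e_j-k+1)\bigr)_{0\le k<m,\;1\le j\le m}
  =\prod_{i<j}(e_j-e_i).
\]
This is nonzero in $\K$, because the degrees are less than $p$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:roots}]
Replace $\chi$ by $c^m\chi(\lambda/c)$, where $c$ is a common denominator of
its coefficients. This multiplies the roots by $c$. Now $\chi$ is monic over
$\F[y,z]$, so by Gauss's lemma its roots $\mu_i$ lie in $\F[y,z]$. They have
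polynomial size, since $\lambda-\mu_i$ is a factor of $\chi$.

Search a grid for a point $(y,z)$ at which the discriminant of $\chi$ is
nonzero, and translate this point to the origin. (If $\F$ is too small to
contain the grid, first find an extension of polynomial cardinality by
exhaustive search.) The constant terms $b_i$ of the $\mu_i$ are the roots of
the univariate polynomial $\chi|_{y=z=0}$, so we can compute them. They are
distinct, so $\sigma_i=\prod_{j\ne i}(b_i-b_j)$ is nonzero.

Let $k\ge1$, and suppose that we know the sum $\mu$ of the terms of $\mu_i$ of
degree less than $k$. The identity
$\chi(\mu)=(\mu-\mu_i)\prod_{j\ne i}(\mu-\mu_j)$ shows that $\mu_i$ and
$-\chi(\mu)/\sigma_i$ have the same homogeneous part of degree $k$. Repeating
this for $k=1,\dots,\deg_{y,z}\chi$ determines $\mu_i$. Every intermediate
$\mu$ is a truncation of $\mu_i$, so the time is polynomial.
\end{proof}

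\end{document}
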